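\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{\textsc{Indexes of generic flag varieties of unitary and symplectic involutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the optimal bound on the g.c.d.\ of the degrees of the finite extensions over which a unitary involution acquires a prescribed flag of isotropic ideals. We solve the same problem for symplectic involutions in all degrees not divisible by $32$. In the other degrees we solve it outside one explicit family of flags, for which we obtain bounds. These results are the counterparts, in types ${}^2A$ and $C$, of Karpenko's computation for orthogonal involutions.
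\end{abstract}

\section{Introduction}

The index of a variety is the g.c.d.\ of the degrees of its closed points. For a flag variety of a semisimple group, it measures how large an extension of the ground field is needed to produce a parabolic subgroup of a given type. A basic problem is to find the largest value of the index for each type of group and of flag variety. For Borel subgroups and inner forms this value is Grothendieck's torsion index \cite{G}, computed in most cases by Totaro \cite{To1,To2}. Bounds for the half-spin groups were obtained in \cite{BD}.

Other parabolic subgroups are harder to treat, since they are usually not special. For inner type $A$ the answer is classical. Spin groups were studied by Devyatov, Karpenko and Merkurjev in \cite{DKM} and \cite{KM}. The work closest to ours is \cite{K2}, where Karpenko determines the indexes for generic algebras with orthogonal involution. Among the adjoint classical groups, this leaves those given by unitary and by symplectic involutions. Motives and incompressibility of unitary grassmannians are studied in \cite{K1} and \cite{KZ}, but we are not aware of a determination of the indexes in either case.

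Fix a field $k$ of characteristic different from $2$, a degree $d$ and a sequence $\rr=(r_1,\dots,r_l)$ with $0<r_1<\dots<r_l\leq d/2$. For an algebra with involution $(A,\sigma)$ of degree $d$, let $X_{\rr}$ be the variety of flags of isotropic right ideals of reduced dimensions $r_1,\dots,r_l$. Denote by $i_u(d,\rr)$ the l.c.m.\ of the numbers $\ind X_{\rr}$ for all unitary involutions of degree $d$ over extensions of $k$, and define $i_s(d,\rr)$ in the same way for symplectic involutions. By the usual specialization argument, these are the indexes for the generic involutions. Set
$$r=r_l,\qquad Q=\text{the largest power of $2$ dividing $d$},\qquad J=\gcd(Q,r_1,\dots,r_l).$$

\begin{thm}\label{introU}
Let $g=\gcd(d,r_1,\dots,r_l)$. Then
$$i_u(d,\rr)=\begin{cases} d/g & \text{if } r\leq 2(Q-J),\\ 2d/g & \text{if } r>2(Q-J).\end{cases}$$
\end{thm}

\begin{thm}\label{introS}
Let $d$ be even.

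1) If $J=1$ or $r>4Q-8$, then $i_s(d,\rr)=Q$.

2) If $J=2$ and $r\leq 4Q-8$, or if $J\geq 4$ and $2Q-8<r\leq 4Q-8$, then $i_s(d,\rr)=Q/2$.

3) If $J\geq 4$ and $r\leq 2Q-8$, then $i_s(d,\rr)=Q/4$, except possibly when $J\geq 16$ and $r<Q$. In that case $i_s(d,\rr)$ is a power of $2$ between $\max(2Q/J,\,r/8+1)$ and $Q/4$.
\end{thm}

Theorem \ref{introU} settles the unitary problem. The exception in Theorem \ref{introS} requires $Q\geq 32$, so the symplectic problem is settled whenever $32\nmid d$. We do not determine the exact value in the exceptional case.

Index reduction alone shows that $i_u(d,\rr)$ is $d/g$ or $2d/g$, and that $i_s(d,\rr)$ lies between $Q/J$ and $Q$. The theorems show a marked difference between the two types. In the unitary case the lower bound is attained as soon as $Q$ is large compared to $r$. In the symplectic case this is true for $J\leq 4$, while for $J\geq 8$ the lower bound is never attained.

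The proofs reduce the problem to Chern numbers of cycles on generalized Severi--Brauer varieties. The reduction is in the spirit of Rost's degree formula and uses a simple case of MacPherson's graph construction (see \cite[Section 18.1]{F}). We evaluate the Chern numbers by Bott's residue formula, indexing the coordinates by an elementary abelian $2$-group. After division by the expected power of $2$, only the subgroups contribute modulo $2$, and the computation becomes one with Dickson invariants.\\

\textbf{Outline.} Section 2 collects what we need on hermitian forms and on cycles over generic objects. Section 3 proves the congruences for Chern numbers of grassmannians. Section 4 turns them into upper and lower bounds for indexes, proves the two theorems and draws a consequence on hyperbolicity.

\section{Notations and preliminaries}

The following notations are used throughout.

\begin{center}
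\begin{tabular}{c|c}
$F$ & field extension of $k$\\
$(D,\theta)$ & division algebra with symplectic or unitary involution over $F$\\
$K$ & center of $D$, so that $[K:F]$ is $1$ or $2$ respectively\\
$\delta=2^s$ & degree of $D$, always a power of $2$\\
$q$ & a power of $2$ dividing $\delta$\\
$Y_q$ & $F$-variety of right ideals of $D$ of reduced dimension $q$\\
$\cU$ & tautological bundle on $Y_q$, or a pull-back of it\\
$CH(-)$ & Chow group with integral coefficients
\end{tabular}
\end{center}

Varieties are integral. We follow \cite{KMRT} for algebras with involution. In particular, the center of an algebra $A$ with unitary involution may be $F\times F$. Note that $Y_q$ is smooth and projective of dimension $[K:F]\,q(\delta-q)$.

\begin{prop}\label{morita}
Let $A$ be a simple algebra of degree $d$ and $2$-primary index with a unitary or symplectic involution $\sigma$. In the symplectic case assume that $A$ is not split. Then $(A,\sigma)$ is adjoint to a non-degenerate hermitian space $(M,h)$ of reduced dimension $d$ over some $(D,\theta)$ of the same type. Isotropic ideals of $A$ correspond to totally isotropic submodules of $M$ of the same reduced dimension.
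\end{prop}
\begin{proof}
See \cite[(1.12), (2.8), (3.1), (4.2) and Section 6.A]{KMRT}.
\end{proof}

A \emph{$D$-bundle of rank $n$} on an $F$-variety is a vector bundle $\mathcal V$ with a right action of $D$ whose fibers have reduced dimension $n$. At a point where $K$ splits, we require this of both components of the fiber. The $D$-subbundles of rank $q$ of $\mathcal V$ are classified by a projective scheme $Gr_q(\mathcal V)$ over the base.

\begin{dfn}
Let $\cH(\mathcal V)$ be the vector bundle of hermitian forms on a $D$-bundle $\mathcal V$, and let $e(\mathcal V)$ be its top Chern class. On $Y_q$ we write $\cH=\cH(\cU)$ and $e=e(\cU)$.
\end{dfn}

Over an algebraic closure, Morita equivalence turns $\mathcal V$ into a vector bundle $V$ of rank $n$ in the symplectic case, and into a pair $(V_1,V_2)$ of such bundles in the unitary case. Then $\cH(\mathcal V)$ becomes $\Lambda^2V^*$ or $V_1^*\otimes V_2^*$, so its rank $\rho(n)$ is $\binom n2$ or $n^2$.

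If $\mathcal V'\subset\mathcal V$ is a $D$-subbundle, the restriction $\cH(\mathcal V)\to\cH(\mathcal V')$ is onto and its kernel contains $\cH(\mathcal V/\mathcal V')$ as a subbundle. Hence
\begin{equation}\label{filt}
e(\mathcal V)=e(\mathcal V')\,e(\mathcal V/\mathcal V')\,c,
\end{equation}
where $c$ is the top Chern class of a vector bundle. For a line bundle $\cL$ with $\xi=c_1(\cL^{-1})$ we have $\cH(\cU\otimes\cL)=\cH\otimes\cL^{-2}$, and so
\begin{equation}\label{twist}
e(\cU\otimes\cL)=\sum_{b\geq 0}(2\xi)^b\,c_{\rho(q)-b}(\cH).
\end{equation}

A \emph{Chern number} of a projective variety $Z$ is an integer $\deg(c\cap[Z])$, where $c$ is an integral polynomial in Chern classes of vector bundles on $Z$. If a projective $Z$-scheme has a section over the generic point of $Z$, we may replace $Z$ by the closure of that section. We call this \emph{modifying} $Z$. It does not change the Chern numbers under consideration.

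\begin{dfn}
The level $\lambda(L)$ of a field extension $L/F$ is the index of $D_L=D\otimes_FL$ if this algebra is simple. Otherwise it is half of the common index of the two simple factors. The level of a point is that of its residue field, and the level of a variety is that of its generic point.
\end{dfn}

The level does not increase under field extensions, and $\delta/\lambda(L)$ divides $[L:F]$ if $L/F$ is finite. If $Y_q(L)\neq\emptyset$, then $\lambda(L)\leq q$. In this situation equality holds exactly when $D_L$ is simple of index $q$, and then every $D_L$-module of reduced dimension $q$ is simple.

\begin{lem}\label{level}
Every Chern number of a projective variety $Z$ is divisible by $\delta/\lambda(Z)$.
\end{lem}
\begin{proof}
Let $q$ be the index of a simple factor of $D_{F(Z)}$. After modifying $Z$, it maps to $Y_q$, and also to $Spec(K)$ if $D_{F(Z)}$ is not simple. Then all its closed points have level at most $\lambda(Z)$.
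\end{proof}

We now recall two instances of the standard description of cycles over a generic object.

Suppose that $\delta\mid d$, and let $M=D^{d/\delta}$. Let $F'$ be the function field of the affine space $\mathbb A$ of hermitian forms on $M$. The tautological form over $F'$ is non-degenerate, and we call it the \emph{generic hermitian form over $D$}. Let $\Phi$ be the $F$-variety of all flags of submodules of $M$ of type $\rr$, and $\cU_r$ its largest tautological $D$-bundle.

\begin{prop}\label{genform}
For the generic hermitian form over $D$, the degree of every closed point of $X_{\rr}$ equals $\deg(e(\cU_r)\cap z)$ for some $z\in CH(\Phi)$.
\end{prop}
\begin{proof}
The kernel of the surjection $\Phi\times\mathbb A\to\cH(\cU_r)$ is a vector bundle over $\Phi$, whose generic fiber over $\mathbb A$ is $X_{\rr}$. By homotopy invariance and localization, the pull-back $CH(\Phi)\to CH(X_{\rr})$ is onto. Moreover, $X_{\rr}\subset\Phi_{F'}$ is the zero scheme of a regular section of $\cH(\cU_r)$. Hence the pull-back of $z$ pushes forward to $e(\cU_r)\cap z_{F'}$.
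\end{proof}

Next, let $E=\FF_2^s$ index the coordinates of $k^{\delta}$, and let $T$ be the diagonal torus of $G=GL_{\delta}/\mu_2$. Write $x_a$, $a\in E$, for the weights of the dual of the standard representation of $GL_\delta$. Then
$$T^*=\Big\{\sum n_ax_a:\ n_a\in\Z,\ \sum n_a\text{ is even}\Big\},$$
and the permutations of $E$ act on $R=\Sym(T^*)$.

\begin{dfn}
An admissible family $f$ assigns to each $q$-element subset $S\subseteq E$ an element $f_S\in R$, homogeneous of a fixed degree, so that $f_{\pi S}=\pi f_S$ for every permutation $\pi$ of $E$. If the degree is $q(\delta-q)$, we set
$$\int f=\sum_S\frac{f_S}{\Delta_S},\qquad \Delta_S=\prod_{a\in S,\ b\notin S}(x_a-x_b).$$
\end{dfn}

The sum is symmetric of degree $0$ and becomes a polynomial after multiplication by the Vandermonde determinant, so it is a rational number. In the symplectic case we attach to $c_i(\cH)$ the admissible family given by the $i$th elementary symmetric polynomial in the elements $x_a+x_b$, where $\{a,b\}$ runs over the two-element subsets of $S$.

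\begin{prop}\label{genalg}
Let $\theta$ be symplectic, and let $c$ be a homogeneous polynomial in the Chern classes of $\cH$.

1) If $c$ has degree $\dim Y_q$, then $\deg(c\cap[Y_q])=\int c$.

2) Let $D$ be the algebra of a generic $G$-torsor. For every $z\in CH(Y_q)$ of dimension equal to the degree of $c$, there is an admissible family $f$ with $\deg(c\cap z)=\int cf$.
\end{prop}
\begin{proof}
The first statement is Bott's residue formula \cite{EG2} on the split grassmannian $Gr$.

For the second, the generic torsor is the generic fiber of a torsor $W\to W/G$, where $W$ is open in a representation of $G$. Then $Y_q$ is the generic fiber of $(Gr\times W)/G\to W/G$. By homotopy invariance and localization, $z$ lifts to the equivariant Chow group $CH_G(Gr)$ of \cite{EG1}. The restrictions of the lift to the $T$-fixed points are permuted by the Weyl group, so they form an admissible family $f$. We conclude by Bott's formula again.
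\end{proof}

We call the algebra in 2) the \emph{generic algebra}. For $\delta\geq 2$ it has exponent $2$, so it carries a symplectic involution. It is a division algebra, since it specializes to the tensor product of $s$ generic quaternion algebras. Extending its scalars to $F(\sqrt t)$, for a variable $t$, gives a division algebra with unitary involution over $F(t)$. Thus both types of $(D,\theta)$ exist in every degree $\delta\geq2$. For $\delta=1$ we take $D=K$ in the unitary case.

\section{Chern numbers of grassmannians modulo powers of $2$}

In this section we compute $\int f$ modulo $2\delta/q$. Congruences are taken in $\Z_{(2)}$.

Let $f\mapsto\bar f$ be the ring homomorphism $R\to\Sym(E)$ that sends $\sum n_ax_a$ to $\sum n_aa$. It commutes with the action of $GL(E)$. We identify $\Sym(E)$ with $\FF_2[t_1,\dots,t_s]$ by $a\mapsto\sum a_it_i$. For a subgroup $H\subseteq E$, set
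$$p_H=\prod_{a\in E\setminus H}a\ \in\Sym(E).$$

We also need an integral lift of this homomorphism. The substitution
$$x_a\mapsto\tfrac12\Big(t_0+\sum_{i=1}^s(-1)^{a_i}t_i\Big)$$
defines a ring homomorphism $\phi:R\to\Z[t_0,\dots,t_s]$. It turns the translation of $E$ by $b$ into the change of signs $t_i\mapsto(-1)^{b_i}t_i$, $1\leq i\leq s$. Its reduction $\bar\phi$ modulo $2$ is given by
$$\bar\phi\Big(\sum n_ax_a\Big)=\frac{\sum n_a}{2}\,w+\sum n_aa,\qquad w=t_0+t_1+\dots+t_s.$$
So $\bar\phi$ is invariant under translations, and $\bar f$ is obtained from $\bar\phi(f)\in\FF_2[w,t_1,\dots,t_s]$ by setting $w=0$.

\begin{lem}\label{frob}
If $f\in R$ is invariant under the translations by a subgroup $H$ of order $q\geq2$, then $\bar\phi(f)\in\FF_2[w,t_1^{q/2},\dots,t_s^{q/2}]$.
\end{lem}
\begin{proof}
Fix $i$, and let $\Omega=\{a\in E:a_i=1\}$ and $H'=\{a\in H:a_i=0\}$. The group $H'$ has order $q$ or $q/2$ and acts freely on $\Omega$. Let $B$ be the polynomial ring over $\FF_2$ on $w$ and the $t_j$ with $1\leq j\leq s$, $j\neq i$. Define $\psi:R\to B[y_a:a\in\Omega]$ by
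$$\psi\Big(\sum n_ax_a\Big)=\bar\phi\Big(\sum n_ax_a\Big)\Big|_{t_i=0}+\sum_{a\in\Omega}n_ay_a.$$
This map is $H'$-equivariant, where $H'$ fixes $B$ and permutes the $y_a$. We recover $\bar\phi$ by sending every $y_a$ to $t_i$.

The element $\psi(f)$ is a $B$-linear combination of orbit sums of monomials in the $y_a$. Under this substitution, an orbit with more than one element gives $0$, since its size is even. A fixed monomial has degree divisible by $|H'|$, hence by $q/2$.
\end{proof}

\begin{thm}\label{cong}
Let $q\geq4$ and let $f$ be an admissible family of degree $q(\delta-q)$. Then $\frac q\delta\int f$ belongs to $\Z_{(2)}$, and its residue modulo $2$ equals
$$\sum_H\frac{\bar f_H}{p_H^{\,q}},$$
where $H$ runs over the subgroups of $E$ of order $q$. In particular, this rational function is a constant.
\end{thm}
\begin{proof}
Let $\cO$ be the localization of $\Z[t_0,\dots,t_s]$ at the prime ideal $(2)$. All $\phi(\Delta_S)$ are units of $\cO$, so $\int f=\sum_SF_S$ with $F_S=\phi(f_S)/\phi(\Delta_S)\in\cO$.

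The ring $\cO$ is free over $\Z[t_0,t_1^2,\dots,t_s^2]_{(2)}$ on the square-free monomials in $t_1,\dots,t_s$. Let $\epsilon(u)$ be the coefficient of $1$ in $u\in\cO$. The sum of the $\delta$ transforms of $u$ under the changes of signs is $\delta\epsilon(u)$. Hence, if $E_S$ is the group of translations preserving $S$, the translates of $S$ together contribute
$$\frac{\delta}{|E_S|}\,\epsilon(F_S)$$
to $\int f$. The order of $E_S$ divides $q$, with equality exactly when $S$ is a coset of a subgroup of order $q$. Therefore $\frac q\delta\int f$ is $2$-integral, and its residue $\nu\in\FF_2$ is
$$\nu=\epsilon(P),\qquad P=\sum_H\frac{\bar\phi(f_H)}{p_H^{\,q}}.$$

Let $\kappa=\FF_2(t_1^2,\dots,t_s^2)$. Since $q/2$ is even, Lemma \ref{frob} gives $P\in\kappa[w]$. Write $P=P_0+wP_1$ with $P_0,P_1\in\kappa[w^2]=\kappa[t_0^2]$. Then $\nu=P_0+t_0P_1$. Comparing even and odd powers of $t_0$, we get $P_1=0$ and $P=\nu$. It remains to set $w=0$.
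\end{proof}

\begin{prop}\label{four}
Let $q=4$ and $\delta\geq8$. For the family $f$ attached to $c_6(\cH)^{\delta/2-2}c_4(\cH)^{\delta/4-1}$, the number $\frac4\delta\int f$ is odd.
\end{prop}
\begin{proof}
The degree of $f$ is $4(\delta-4)$, as required. For $H=\{0,a,b,a+b\}$, consider the Dickson invariants $\alpha_H=a^2+ab+b^2$ and $\beta_H=ab(a+b)$. Each non-zero element of $H$ is the sum of exactly two pairs of distinct elements. So the total Chern class at $H$ is mapped to $(1+\alpha_H+\beta_H)^2$, and the sum in Theorem \ref{cong} is the square of
$$\Sigma=\sum_H\beta_H^{\delta/2-2}\alpha_H^{\delta/4-1}p_H^{-2}.$$

As $\Sigma$ is constant, we can evaluate it at an additive isomorphism $E\cong\FF_{\delta}$. There $p_H\beta_H=1$, so $\Sigma=\sum_H\beta_H^{\delta/2}\alpha_H^{\delta/4-1}$. The summand is homogeneous of degree $2(\delta-1)$, hence unchanged when $H$ is multiplied by an element of $\FF_\delta^\times$. We sum over the pairs $(H,a)$ with $0\neq a\in H$ in two ways. Since $3$ and $\delta-1$ are odd, we see that $\Sigma$ equals the sum over those $H$ that contain $1$.

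For $H=\{0,1,u,u+1\}$ we have $\beta_H=\mu$ and $\alpha_H=1+\mu$, where $\mu=u^2+u$. Here $\mu$ runs once through the non-zero elements of a subgroup $V\subset\FF_\delta$ of dimension $s-1$. Setting $P_i=\sum_{\mu\in V}\mu^i$, we obtain
$$\Sigma=\sum_{\mu\in V}\mu^{\delta/2}(1+\mu)^{\delta/4-1}=\sum_{i=\delta/2}^{3\delta/4-1}P_i.$$

If the binary expansion of $i$ has fewer than $s-1$ ones, then $\mu\mapsto\mu^i$ is a product of fewer than $\dim V$ additive functions, and so $P_i=0$. Thus $\Sigma=P_{3\delta/4-1}$ and $\Sigma^2=P_{\delta/2-1}$. The same observation shows that $P_0,\dots,P_{\delta/2-2}$ vanish. The Vandermonde matrix of the $\delta/2$ elements of $V$ is invertible, so $P_{\delta/2-1}\neq0$.
\end{proof}

For larger $q$ the situation is the opposite one.

\begin{thm}\label{eight}
Let $q\geq8$, let $e$ be the family attached to the top Chern class of $\cH$, and let $f$ be any admissible family of degree $q(\delta-q)-\binom q2$. Then $\int ef\equiv0$ modulo $2\delta/q$.
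\end{thm}
\begin{proof}
Let $p$ be the product of all non-zero elements of $E$. Then $\bar e_H=(p/p_H)^{q/2}$. By Lemma \ref{frob}, $\bar f_H=\gamma_H^{q/2}$ for a unique $\gamma_H\in\Sym(E)$. Uniqueness gives $\gamma_{\tau H}=\tau\gamma_H$ for $\tau\in GL(E)$. The constant in Theorem \ref{cong} is therefore
$$(p\Psi)^{q/2},\qquad\Psi=\sum_H\gamma_H\,p_H^{-3}.$$
It suffices to show that $\Psi$ is a polynomial, because a constant divisible by $p$ is zero.

The only possible poles of $\Psi$ lie along the linear forms $v\in E\setminus 0$. Fix $v$, and let $\cO_v$ be the localization of $\Sym(E)$ at $(v)$. The terms with $v\in H$ belong to $\cO_v$, and the others to $v^{-3}\cO_v$.

For a linear map $\ell:E\to\FF_2$ with $\ell(v)=0$, let $\tau_\ell$ be the transvection $a\mapsto a+\ell(a)v$. It fixes $v$ and acts trivially on $\cO_v/v$. Hence
$$(1+\tau_\ell)(v^n\cO_v)\subseteq v^{n+1}\cO_v$$
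for all $n\in\Z$.

Let $v\notin H$ and write $q=2^j$. We have $\tau_\ell H=H$ if and only if $\ell|_H=0$. Choose $\ell_1,\dots,\ell_j$ that vanish on $v$ and restrict to a basis of the dual of $H$. The orbit of $H$ under the transvections then contributes
$$(1+\tau_{\ell_1})\cdots(1+\tau_{\ell_j})\big(\gamma_H\,p_H^{-3}\big)\in v^{j-3}\cO_v.$$
Since $j\geq3$, this shows that $\Psi\in\cO_v$.
\end{proof}

\begin{cor}\label{numbers}
In each of the following cases there is a polynomial $c$ in the Chern classes of $\cH$ such that $\deg(e^mc\cap[Y_q])$ is not divisible by $2\delta/q$:

1) $\theta$ is unitary, $q=\delta/2$ and $0\leq m\leq2$;

2) $\theta$ is symplectic, $q=2$, $\delta\geq4$ and $0\leq m\leq2\delta-4$;

3) $\theta$ is symplectic, $q=4$, $\delta\geq8$ and $0\leq m\leq\delta/2-2$.
\end{cor}
\begin{proof}
Powers of $e$ can be absorbed into $c$, so we may take $m$ maximal. We compute over an algebraic closure.

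In 1), $Y_q$ is a product of two copies of $Gr(q,2q)$. A perfect pairing defines a regular section of $\cH$. Its zero scheme is a copy of $Gr(q,2q)$, on which $\cH$ is the tangent bundle. Thus $\deg e^2=\binom{2q}{q}\equiv2$ modulo $4$.

In 2), $\deg e^{2\delta-4}$ is the degree of $Gr(2,\delta)$, namely $\frac1{\delta-1}\binom{2\delta-4}{\delta-2}$. Its $2$-adic valuation is $s-1$.

Case 3) follows from Propositions \ref{genalg} and \ref{four}.
\end{proof}

\section{The indexes of generic flag varieties}

We begin with the upper bounds, which hold for every hermitian form.

\begin{prop}\label{upper}
Let $(M,h)$ be a non-degenerate hermitian space over $(D,\theta)$ of reduced dimension at least $2mq$. Suppose that $\deg(e^mc\cap[Y_q])$ is not divisible by $2\delta/q$, for some polynomial $c$ in the Chern classes of $\cH$. Then there is an extension $L/F$, of degree $\delta/q$ times an odd number, such that $D_L$ is simple of index $q$ and $h_L$ has a totally isotropic submodule of reduced dimension $mq$.
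\end{prop}
\begin{proof}
For $0\leq i\leq m$ we construct a projective variety $Z_i\to Y_q$, together with a totally isotropic $D$-subbundle $\mathcal N_i$ of rank $iq$ of the constant bundle $M$, such that
$$\deg(e^{m-i}c\cap[Z_i])\not\equiv0\pmod{2\delta/q}.$$
We start with $Z_0=Y_q$.

Given $Z_i$ with $i<m$, let $P\to Z_i$ be the bundle of lines in the non-zero vector bundle $\Hom_D(\cU,\mathcal N_i^\perp/\mathcal N_i)$. Let $n$ be its relative dimension, $\cL$ its tautological line bundle and $\xi=c_1(\cL^{-1})$. We pull $h$ back along the universal map
$$u:\cU\otimes\cL\to\mathcal N_i^\perp/\mathcal N_i.$$
This gives a section of $\cH(\cU\otimes\cL)$. By \cite[Section 14.1]{F}, the class $e(\cU\otimes\cL)\xi^n\cap[P]$ is represented by a cycle $z$ on the zero locus of that section. All zero-cycles on $P$ have degree divisible by $\delta/q$. So (\ref{twist}) and the projection formula give
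$$\deg(e^{m-i-1}c\cap z)\equiv\deg(e^{m-i}c\cap[Z_i])\pmod{2\delta/q}.$$

Hence some component $Z_{i+1}$ of $z$ satisfies the required non-divisibility. By Lemma \ref{level} it has level $q$, so the generic fiber of $\cU$ on $Z_{i+1}$ is a simple module. As $u$ vanishes nowhere, it is injective on that fiber. The preimage of its image in $\mathcal N_i^\perp$ is totally isotropic of reduced dimension $(i+1)q$. After modifying $Z_{i+1}$, it extends to a subbundle $\mathcal N_{i+1}$.

Finally, $Z_m$ has a closed point of degree not divisible by $2\delta/q$. Its residue field $L$ has all the stated properties.
\end{proof}

\begin{cor}\label{tower}
Let $\theta$ be unitary, let $n$ be a multiple of $q$ with $0\leq n\leq2(\delta-q)$, and let $(M,h)$ be non-degenerate of reduced dimension at least $2n$. Then the conclusion of Proposition \ref{upper} holds with $mq=n$.
\end{cor}
\begin{proof}
We argue by induction on $\delta/q$. If $\delta=q$, then $n=0$ and we take $L=F$.

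Otherwise, set $m'=\min(2,[2n/\delta])$. By Corollary \ref{numbers} and Proposition \ref{upper}, there is an extension of degree twice an odd number over which $D$ is simple of index $\delta/2$ and $h$ has a totally isotropic submodule $N$ of reduced dimension $m'\delta/2$.

Let $n'=n-m'\delta/2$, which is a multiple of $q$. If $m'=2$, then $n'\leq2(\delta/2-q)$. If $m'<2$, then $n'<\delta/2$ and so $n'\leq\delta/2-q$. Thus, after Morita equivalence, the induction hypothesis applies to $N^\perp/N$ and $n'$.
\end{proof}

We now turn to the lower bounds.

\begin{dfn}
For $\lambda\in\{\frac12,1,2,\dots,\delta\}$, let $C(n,\lambda)$ be the subgroup of $\Z$ generated by the numbers
\begin{equation}\label{number}
\deg\big(e(\mathcal V_1)\cdots e(\mathcal V_j)\cap[Z]\big),
\end{equation}
where $Z$ is a projective variety of level at most $\lambda$ and the $\mathcal V_i$ are $D$-bundles whose ranks add up to $n$.

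If $q\mid n$, let $C^\circ(n,q)$ be the subgroup generated by those numbers (\ref{number}) for which $Z$ maps to $Y_q$, $j=n/q$ and $\mathcal V_i=\cU\otimes\cL_i$ for line bundles $\cL_i$. If $q\nmid n$, set $C^\circ(n,q)=0$.
\end{dfn}

By Lemma \ref{level}, all elements of $C(n,\lambda)$ are divisible by $\delta/\lambda$.

\begin{prop}\label{reduce}
If $Y_q(F(Z))\neq\emptyset$, then the number (\ref{number}) belongs to $C(n,q/2)+C^\circ(n,q)$.
\end{prop}
\begin{proof}
After modifying $Z$, it maps to $Y_q$. We may assume that it has level $q$. Then the generic fibers of the $\mathcal V_i$ have filtrations with quotients of reduced dimension $q$, and we modify $Z$ so that these extend to filtrations by subbundles. We apply (\ref{filt}) and represent the cap product of $[Z]$ with the extra Chern classes by a cycle. Its components of level less than $q$ contribute to $C(n,q/2)$. So we may assume that $Z$ has level $q$ and that every $\mathcal V_i$ has rank $q$.

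After a further modification, there are line subbundles $\cL_i\subset\Hom_D(\cU,\mathcal V_i)$. They give nowhere vanishing maps $u_i:\cU\otimes\cL_i\to\mathcal V_i$. Let $Z^\circ$ be the open set where all $u_i$ are isomorphisms. By Schur's lemma, it contains every point of level $q$.

Let $P$ be the fiber product over $Z$ of the schemes $Gr_q((\cU\otimes\cL_i)\oplus\mathcal V_i)$, with tautological $D$-bundles $\mathcal T_i$. The first summands and the second summands define two sections $s_0$ and $s_\infty$ of $P\to Z$. The images of the maps $(y_0,y_1u_i)$, for $(y_0:y_1)\in\mathbb P^1$, define a proper morphism $Z^\circ\times\mathbb P^1\to P|_{Z^\circ}$ that joins these sections. By localization, $[s_\infty(Z)]-[s_0(Z)]$ is rationally equivalent to a cycle lying over $Z\setminus Z^\circ$. All components of this cycle have level less than $q$. Capping with $\prod e(\mathcal T_i)$, we obtain
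$$\deg\Big(\prod e(\mathcal V_i)\cap[Z]\Big)-\deg\Big(\prod e(\cU\otimes\cL_i)\cap[Z]\Big)\in C(n,q/2),$$
as required.
\end{proof}

\begin{lem}\label{standard}
Let $n=mq$.

1) All elements of $C^\circ(n,q)$ are divisible by $2^b\delta/q$, where $b=\max(0,\,m\rho(q)-\dim Y_q)$.

2) Every element of $C^\circ(n,q)$ is congruent modulo $2\delta/q$ to $\deg(e^m\cap z)$ for some $z\in CH(Y_q)$.
\end{lem}
\begin{proof}
We expand $\prod e(\cU\otimes\cL_i)$ by (\ref{twist}). A term with coefficient $2^{b'}$ involves a class of codimension $m\rho(q)-b'$ on $Y_q$, so it vanishes if $b'<b$. The term with $b'=0$ is $e^m$. Both claims follow, because zero-cycles on a projective variety over $Y_q$ have degree divisible by $\delta/q$.
\end{proof}

\begin{prop}\label{lower}
Suppose that $\delta\mid d$, and let $X_{\rr}$ be the flag variety of the generic hermitian form over $D$ of reduced dimension $d$.

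1) If $\theta$ is unitary, $\delta=Q$ and $r>2(Q-J)$, then $2Q/J$ divides $\ind X_{\rr}$.

2) If $\theta$ is symplectic and $r>4\delta-8$, then $\delta$ divides $\ind X_{\rr}$.

3) If $\theta$ is symplectic, $D$ is the generic algebra of degree $Q$ and $J\geq8$, then $2Q/J$ divides $\ind X_{\rr}$.
\end{prop}
\begin{proof}
1) The variety $Y_J$ has a point over the function field of every subvariety of $\Phi$. By Propositions \ref{genform} and \ref{reduce}, $\ind X_{\rr}$ lies in $C(r,J/2)+C^\circ(r,J)$. Since $(r/J)J^2>2J(Q-J)$, Lemma \ref{standard} gives the claim.

2) By Proposition \ref{genform}, $\ind X_{\rr}\in C(r,\delta)$. Repeated use of Proposition \ref{reduce} yields
$$C(r,\delta)\subseteq C(r,1)+\sum_{2\leq q\leq\delta}C^\circ(r,q),$$
and $C(r,1)\subseteq\delta\Z$. By Lemma \ref{standard}, it is enough to check that
$$\frac{r(q-1)}2-q(\delta-q)\geq\log_2q$$
whenever $q\geq2$ divides $r$. For $q=2$ we have $r\geq4\delta-6$, and the left side is at least $1$. For $q\geq4$ we have $r\geq4\delta-4$, and the left side is at least $\delta(q-2)+(q-1)^2+1$.

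3) A closed point of $X_{\rr}$ has level at most $J$. If its level is smaller, its degree is divisible by $2Q/J$. Otherwise the form has a totally isotropic submodule of reduced dimension $J$ over its residue field. So we may assume that $\rr=(J)$. As in 1), $\ind X_{\rr}$ lies in $C(J,J/2)+C^\circ(J,J)$. By Lemma \ref{standard}, it is congruent modulo $2Q/J$ to $\deg(e\cap z)$ for some $z\in CH(Y_J)$. This number is divisible by $2Q/J$ by Proposition \ref{genalg} and Theorem \ref{eight}.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{introU}]
Consider first $A=B\times B^{op}$ with the exchange involution. Then $X_{\rr}(L)\neq\emptyset$ if and only if $\ind B_L$ divides $g$. So $\ind X_{\rr}$ is the index of a generalized Severi--Brauer variety, which is well known to be $\ind B/\gcd(\ind B,g)$. Taking for $B$ a division algebra of degree $d$, we see that $d/g$ divides $i_u(d,\rr)$. Every $A$ takes this form over an extension of degree at most $2$, so $i_u(d,\rr)$ divides $2d/g$.

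The $2$-part of $d/g$ is $Q/J$. Hence Proposition \ref{lower} settles the case $r>2(Q-J)$.

Let $r\leq2(Q-J)$, so that $J<Q$. We must show that the $2$-part of $\ind X_{\rr}$ always divides $Q/J$. This part is unchanged by extensions of odd degree. So we may assume that all finite extensions of $F$ have $2$-primary degree, and by the first paragraph that $A$ is simple. Then Proposition \ref{morita} applies, with $\delta\mid Q$. If $\delta<Q$, passing to $K$ shows that $\ind X_{\rr}$ divides $2\delta/\gcd(\delta,J)$, which divides $Q/J$. If $\delta=Q$, we apply Corollary \ref{tower} with $q=J$ and $n=r$. The resulting submodule contains a flag of type $\rr$, because $\ind D_L=J$ divides every $r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introS}]
The index of $A$ divides $Q$, and a symplectic involution on a split algebra is hyperbolic. Hence $\ind X_{\rr}$ divides $\ind A$, and $i_s(d,\rr)$ divides $Q$.

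If $A$ is not split, write $\delta=\ind A$. Corollary \ref{numbers} and Proposition \ref{upper} show that
\begin{align*}
\ind X_{\rr}&\mid\delta/2\quad\text{if } J\geq2\text{ and } r\leq4\delta-8,\\
\ind X_{\rr}&\mid\delta/4\quad\text{if } J\geq4\text{ and } r\leq2\delta-8.
\end{align*}
The first line with $\delta=Q$ gives the upper bound in 2). The second line with $\delta=Q$ and the first with $\delta=Q/2$ give the upper bound in 3). In both cases, algebras of smaller index satisfy the bound trivially.

For the lower bounds, any algebra of index $Q$ shows that $Q/J$ divides $i_s(d,\rr)$. By Proposition \ref{lower}, so does $2Q/J$ when $J\geq8$. By the same proposition, so does every divisor $\delta\geq2$ of $Q$ with $r>4\delta-8$. Taking $\delta=Q$ and $\delta=Q/2$ completes the proofs of 1) and 2).

In 3) we have $Q\geq8$. The divisors $Q/J$, $2Q/J$ and $\delta=Q/4$ give equality for $J=4$, for $J=8$ and for $r\geq Q$, respectively. In the remaining case, $\delta=2i_s(d,\rr)$ divides $Q$ but not $i_s(d,\rr)$. Therefore $r\leq8i_s(d,\rr)-8$, which is the last bound.
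\end{proof}

For hyperbolicity, the theorems give the following statement in all even degrees.

\begin{cor}
Let $d$ be even.

1) Every unitary involution of degree $d$ becomes hyperbolic over a finite extension of degree not divisible by $4$ if and only if $d$ is a power of $2$.

2) Every symplectic involution of degree $d$ becomes hyperbolic over a finite extension of degree not divisible by $4$ if and only if $d\equiv2$ modulo $4$ or $d\in\{4,8,12\}$.
\end{cor}
\begin{proof}
Take $\rr=(d/2)$, so that $J=Q/2$. By Theorem \ref{introU}, $i_u(d,\rr)$ is $2$ if $d=Q$ and $4$ otherwise.

By Theorem \ref{introS}, $i_s(d,\rr)=2$ if $Q=2$. For $Q=4$ or $Q=8$, it equals $2$ if $r\leq8$ and is larger otherwise. For $Q=16$ it is at least $Q/4=4$. For $Q\geq32$ it is a power of $2$ that is at least $\min(Q/4,\,r/8+1)>2$.
\end{proof}

\begin{rem}
\normalfont
To remove the exception in Theorem \ref{introS}, one would need to control closed points of level $q\geq16$. Theorem \ref{eight} shows that their degrees are divisible by $2Q/q$, whereas equality in 3) requires divisibility by $Q/4$. The congruence of Theorem \ref{cong} is not precise enough to decide this.
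\end{rem}

\end{document}
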